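\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\ve}[1]{\mathbf{#1}}

\title{Counting uniquely presented numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A numerical semigroup is called uniquely presented when it has only one minimal presentation. We prove that the number of these semigroups with Frobenius number $f$ is $\exp(f^{1/2+o(1)})$, and that the least multiplicity they can have in embedding dimension $r$ is of order $r^2$. The upper bounds come from a Sidon property of the generators. The lower bounds come from an extension procedure that adds many generators in a single step. Finally we show that, in each fixed embedding dimension, almost every numerical semigroup is uniquely presented.
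\end{abstract}

\maketitle

\section*{Introduction}

Every numerical semigroup is finitely presented, and all its minimal presentations have the same cardinality (see \cite{RGS}). They need not coincide. The question of when they do is of interest in Algebraic Statistics, where presentations are known as Markov bases (\cite{TA}), and criteria in terms of toric ideals were given in \cite{CKT, OV}. Garc\'{\i}a-S\'anchez and Ojeda (\cite{GO}) expressed the problem in terms of Betti elements, determined when a gluing is uniquely presented, and treated several classical families. Embedding dimension three is covered by \cite{Herzog} and \cite{GO}, and embedding dimension four by \cite{KO}.

These results say little about the size of the class. Let $U(f)$ be the number of uniquely presented numerical semigroups with Frobenius number $f$. Its first twenty values are computed in \cite[Section 5]{GO}, where it is observed that they are small: only $12$ of the $900$ numerical semigroups with Frobenius number $20$ are uniquely presented. Backelin (\cite{Backelin}) proved that the total number is of order $2^{f/2}$ (see \cite{Li} for refinements), but we know of no published estimate for $U(f)$. The families in \cite{GO}, together with everything obtained from them by gluing, have $O(\log f)$ generators and so account for at most $\exp(O(\log^2 f))$ semigroups (Remark \ref{Rem glue}).

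Here we determine the exponent of growth of $\log U(f)$. Our main result (Theorem \ref{Th count}) states that, for every sufficiently large $f$,
$$\sqrt f\, e^{-3\sqrt{\log f}}\ \le\ \log U(f)\ \le\ 2\sqrt{f+1}\,\log(2f+1).$$
In particular $U(f)=\exp(f^{1/2+o(1)})$. Thus uniquely presented semigroups are exponentially rare, and yet they are far more numerous than those produced by gluing. We also prove that the least multiplicity of a uniquely presented numerical semigroup of embedding dimension $r$ is of order $r^2$ (Theorem \ref{Th mult}), whereas for complete intersections it is exponential in $r$. We do not determine the factor $f^{o(1)}$ that separates the two bounds for $\log U(f)$.

After a preliminary section, we show in Section \ref{Sect sums} that the generators of a uniquely presented semigroup are close to being a Sidon set modulo the multiplicity. This gives the upper bounds. The factorizations used there are isolated in the sense of \cite{GH}.

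In Section \ref{Sect ext}, we extend a numerical semigroup $T$ by adding one generator in each nonzero residue class modulo an integer $g$, and we give conditions under which the result is uniquely presented (Theorem \ref{Th ext}). For $T=\N$ one obtains the semigroups of maximal embedding dimension, with the presentation found by Rosales (\cite{Ros96}). In general, these extensions are among the semigroups with quotient $T$ studied in \cite{OR}.

In Section \ref{Sect Frob}, we produce $2^{g-2}$ uniquely presented extensions with a prescribed Frobenius number (Theorem \ref{Th build}). Two classical ideas are used: the Sidon sets of Erd\H{o}s and Tur\'an (\cite{ET}), and the passage from integers to vectors of digits, with the choice of parameters made by Behrend (\cite{Behrend}).

The last section contains the counting results. It ends by showing that the picture is reversed when the embedding dimension is fixed, since then almost all numerical semigroups are uniquely presented (Theorem \ref{Th fixed}). This complement is in the spirit of the work on generic lattices in \cite{BS, PS}, and relies on a theorem of Marklof (\cite{Marklof}).

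\section{Preliminaries}\label{Sect pre}

We fix here the notation and recall the facts about presentations that will be needed. Details can be found in \cite{RGS} and \cite{GO}. All logarithms are natural.

A \emph{numerical semigroup} is a submonoid $S$ of $\N$ with finite complement. Its \emph{Frobenius number} $\Fr(S)$ is the largest integer not in $S$, its \emph{multiplicity} is its least positive element, and its \emph{embedding dimension} is the number of its minimal generators. If the multiplicity is $m$ and $S\ne\N$, then $m\le \Fr(S)+1$, and every minimal generator is at most $\Fr(S)+m$.

Let $A=(a_1,\ldots,a_r)$ be a list of positive integers generating $S$, not necessarily minimally, and let
$$\varphi_A:\N^r\longrightarrow S,\qquad \ve u\longmapsto u_1a_1+\cdots+u_ra_r.$$
We call $\varphi_A(\ve u)$ the \emph{value} of $\ve u$, and $\ve u$ a \emph{factorization} of its value. The \emph{length} $|\ve u|$ is the sum of the coordinates of $\ve u$. Vectors are compared coordinatewise, and $\ve e_i$ denotes the $i$th unit vector.

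Let $\rho$ be a set of pairs $(\ve u,\ve v)$ of distinct vectors with the same value. The vectors $\ve u$ and $\ve v$ are called \emph{sides} of $\rho$. A \emph{move} replaces $\ve u+\ve w$ with $\ve v+\ve w$, or conversely, for some $(\ve u,\ve v)\in\rho$ and $\ve w\in\N^r$. The set $\rho$ is a \emph{presentation} of $S$ with respect to $A$ if any two factorizations of the same element are joined by a sequence of moves.

Assume now that $A$ is the minimal system of generators. Two factorizations of an element are in the same \emph{$\mathcal R$-class} if they are joined by a chain of factorizations of that element in which consecutive terms have a nonzero coordinate in common. An element with more than one $\mathcal R$-class is a \emph{Betti element}, and $\Betti(S)$ denotes the set of these elements. The semigroup is \emph{uniquely presented} if it has only one minimal presentation, up to the order within each pair. By \cite[Section 3]{GO}, this happens if and only if every Betti element has exactly two factorizations. The minimal presentation then consists of these pairs of factorizations.

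We say that a presentation $\rho$ is \emph{separated} if its $2\,\#\rho$ sides have length at least two and are pairwise incomparable (in particular, distinct).

\begin{lemma}\label{Lemma sep}
Let $\rho$ be a presentation of $S$ with respect to $A$.
\begin{enumerate}[(a)]
\item If no side of $\rho$ is less than or equal to $\ve w$, then $\ve w$ is the only factorization of its value.
\item If $\rho$ is separated, then $A$ is the minimal system of generators, $S$ is uniquely presented, and the Betti elements of $S$ are the values of the sides of $\rho$.
\item The minimal presentation of a uniquely presented numerical semigroup is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because no move applies to $\ve w$.

Suppose that $\rho$ is separated. By (a), $\ve e_i$ is the only factorization of $a_i$, so $A$ is minimal. If $(\ve u,\ve v)\in\rho$, the only move that applies to $\ve u$ or to $\ve v$ exchanges them. Hence their value has exactly two factorizations. These have disjoint supports: if both were greater than or equal to $\ve e_i$, then (a) would give a side less than or equal to $\ve u-\ve e_i$. So their value is a Betti element. A move with $\ve w\neq\ve 0$ does not change the $\mathcal R$-class, and therefore there are no other Betti elements. This proves (b).

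In (c), the sides have length at least two because minimal generators have only one factorization. They are distinct, because each Betti element contributes one pair. Suppose that $\ve u'$ and $\ve u$ are sides with $\ve u'\le\ve u$ and $\ve u'\ne\ve u$, and let $\ve v'$ be the side paired with $\ve u'$. Then $\ve u-\ve u'+\ve v'$ is a second factorization in the $\mathcal R$-class of $\ve u$. This is impossible, since a Betti element with two factorizations has one in each class.
\end{proof}

\section{Sums of two generators}\label{Sect sums}

In this section $S$ is a uniquely presented numerical semigroup with minimal generators $a_1<\cdots<a_r$ and multiplicity $m=a_1$.

\begin{lemma}\label{Lemma two}
The value of a vector of length at most two has at most two factorizations.
\end{lemma}

\begin{proof}
Zero and the minimal generators have only one factorization. Let $\ve u$ be a factorization of $a_i+a_j$ with $u_i>0$. Then $\ve u-\ve e_i$ is a factorization of $a_j$, and so $\ve u=\ve e_i+\ve e_j$. The same holds if $u_j>0$. Thus $\{\ve e_i+\ve e_j\}$ is an $\mathcal R$-class. If $a_i+a_j$ has another factorization, it is a Betti element, and then it has exactly two.
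\end{proof}

\begin{theorem}\label{Th upper}
A uniquely presented numerical semigroup with multiplicity $m$ and embedding dimension $r$ satisfies
$$r(r+1)\le 4m.$$
\end{theorem}

\begin{proof}
There are $\binom{r+1}{2}$ vectors in $\N^r$ with first coordinate zero and length at most two. Suppose that three of them, $\ve u$, $\ve u'$ and $\ve u''$, have congruent values modulo $m$, and that $\ve u$ has the largest value. Then there are $\lambda',\lambda''\in\N$ such that $\ve u$, $\ve u'+\lambda'\ve e_1$ and $\ve u''+\lambda''\ve e_1$ are three different factorizations of one element. This contradicts Lemma \ref{Lemma two}. Hence $\binom{r+1}{2}\le 2m$.
\end{proof}

For $m=r$ we recover the fact, proved in \cite[Section 5.3]{GO}, that a uniquely presented semigroup of maximal embedding dimension has at most three generators.

\begin{corollary}\label{Cor upper}
For every positive integer $f$, we have $U(f)\le(2f+1)^{2\sqrt{f+1}}$.
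\end{corollary}

\begin{proof}
If $\Fr(S)=f$, then $m\le f+1$. So the minimal generators form a nonempty subset of $\{1,\ldots,2f+1\}$ with at most $2\sqrt{f+1}$ elements. A set with $n$ elements has at most $n^k$ nonempty subsets with at most $k$ elements.
\end{proof}

\section{Extensions}\label{Sect ext}

Let $T$ be a numerical semigroup and let $g\ge3$ be an integer. For $i,j\in\{0,\ldots,g-1\}$, write $i\oplus j$ for the remainder of $i+j$ modulo $g$. Let $x_0=0$, and let $x_1,\ldots,x_{g-1}$ be positive integers such that $x_i\equiv i\beta \pmod g$ for all $i$, for some $\beta$ coprime with $g$. For $i,j\in\{1,\ldots,g-1\}$, define the integer
$$\tau_{ij}=\frac{x_i+x_j-x_{i\oplus j}}{g}.$$
If every $\tau_{ij}$ belongs to $T\setminus\{0\}$, we say that
$$S=\bigcup_{i=0}^{g-1}\,(x_i+gT)$$
is the \emph{extension} of $T$ by $x_1,\ldots,x_{g-1}$. The equalities $x_i+x_j=x_{i\oplus j}+g\tau_{ij}$ show that $S$ is closed under addition. The sets $x_i+gT$ lie in different residue classes modulo $g$. Therefore $S$ is a numerical semigroup, $x_i$ is the least element of $S$ in its class, and
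\begin{equation}\label{eq frob}
\Fr(S)=g\,\Fr(T)+\max\{x_1,\ldots,x_{g-1}\}.
\end{equation}

The next result plays for extensions the role that \cite[Theorem 12]{GO} plays for gluings.

\begin{theorem}\label{Th ext}
Let $S$ be the extension of $T$ by $x_1,\ldots,x_{g-1}$, and let $n_0,\ldots,n_s$ be the minimal generators of $T$. Assume that
\begin{enumerate}[(a)]
\item $T$ is uniquely presented,
\item every $\tau_{ij}$ has only one factorization in $T$,
\item $\tau_{ij}-\tau_{kl}\notin T$ whenever $\{i,j\}\ne\{k,l\}$ and $k\oplus l\in\{0,\,i\oplus j\}$,
\item $b-\tau_{kl}\notin T$ whenever $b\in\Betti(T)$ and $k\oplus l=0$.
\end{enumerate}
Then $S$ is uniquely presented, its minimal generators are $gn_0,\ldots,gn_s$, $x_1,\ldots,x_{g-1}$, and
$$\Betti(S)=g\,\Betti(T)\cup\{x_i+x_j \mid 1\le i\le j\le g-1\}.$$
\end{theorem}

\begin{proof}
We use factorizations with respect to $gn_0,\ldots,gn_s,x_1,\ldots,x_{g-1}$, and regard factorizations in $T$ as vectors supported on the first $s+1$ coordinates. Let $\ve f_i$ be the unit vector corresponding to $x_i$, and set $\ve f_0=\ve 0$. Let $\ve t_{ij}$ be the factorization of $\tau_{ij}$ in $T$, and let $\rho_T$ be the minimal presentation of $T$. Define
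$$\rho=\rho_T\cup\{(\ve f_i+\ve f_j,\ \ve f_{i\oplus j}+\ve t_{ij}) \mid 1\le i\le j\le g-1\}.$$

Applying the new pairs from left to right, we can transform any factorization of an element $a\in S$ into one of the form $\ve f_i+\ve t$, where $0\le i\le g-1$ and $\ve t$ is a factorization in $T$. The index $i$ is determined by $a$ modulo $g$, and then the value of $\ve t$ is determined too. Two such factorizations are joined by moves of $\rho_T$. Hence $\rho$ is a presentation of $S$. By Lemma \ref{Lemma sep}, it suffices to prove that $\rho$ is separated.

The sides of $\rho_T$ have length at least two by Lemma \ref{Lemma sep}(c). So do the vectors $\ve f_i+\ve f_j$, and the vectors $\ve f_{i\oplus j}+\ve t_{ij}$ with $i\oplus j\ne0$. If $i\oplus j=0$, choose $k\in\{1,\ldots,g-1\}$ different from $j$, which is possible since $g\ge3$. Then $\tau_{ij}=\tau_{ik}+\tau_{i\oplus k,\,j}$ is a sum of two nonzero elements of $T$, and so $|\ve t_{ij}|\ge2$.

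It remains to compare the sides. The vectors $\ve f_i+\ve f_j$ are pairwise incomparable. They are also incomparable with the remaining sides, since each of these involves at most one $\ve f_k$ and is nonzero in one of the first $s+1$ coordinates. The sides of $\rho_T$ are pairwise incomparable by (a). Three cases are left.
\begin{itemize}
\item If a side of $\rho_T$ is less than or equal to $\ve f_{i\oplus j}+\ve t_{ij}$, then a move of $\rho_T$ applies to $\ve t_{ij}$. This contradicts (b).
\item If $\ve f_{k\oplus l}+\ve t_{kl}$ is less than or equal to a side of $\rho_T$, then $k\oplus l=0$ and $b-\tau_{kl}\in T$ for some $b\in\Betti(T)$. This contradicts (d).
\item If $\ve f_{k\oplus l}+\ve t_{kl}\le\ve f_{i\oplus j}+\ve t_{ij}$, then $k\oplus l\in\{0,i\oplus j\}$ and $\tau_{ij}-\tau_{kl}\in T$. By (c), $\{i,j\}=\{k,l\}$. \qedhere
\end{itemize}
\end{proof}

\begin{example}
Take $T=\langle2,3\rangle$, $g=3$, $x_1=7$ and $x_2=8$. Then $\tau_{11}=2$, $\tau_{22}=3$, $\tau_{12}=5$ and $\Betti(T)=\{6\}$. The four conditions hold. Thus $S=\langle6,7,8,9\rangle$ is uniquely presented, with $\Betti(S)=\{14,15,16,18\}$ and $\Fr(S)=11$.
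\end{example}

If $T=\N$ and $g\ge4$, Condition (c) always fails, because $\N$ is totally ordered by divisibility. In order to take $g$ large, we need a semigroup $T$ containing many pairwise incomparable elements with only one factorization.

\section{Extensions with prescribed Frobenius number}\label{Sect Frob}

We begin with the semigroups that will be used as $T$.

\begin{lemma}\label{Lemma base}
Let $K$ be a prime, let $s\ge1$ and $\mu\ge K$ be integers, and let $c$ be an integer not divisible by $K$. For $h\in\{1,\ldots,s\}$, let $c_h$ be the remainder of $cK^{h-1}$ modulo $K^s$. Set
$$n_0=K^s,\qquad n_h=\mu n_0+c_h\quad(1\le h\le s),\qquad T=\langle n_0,\ldots,n_s\rangle.$$
\begin{enumerate}[(a)]
\item $T$ is a uniquely presented numerical semigroup, minimally generated by $n_0,\ldots,n_s$, and $\Fr(T)=(K-1)(n_1+\cdots+n_s)-n_0$.
\item If $\ve u=(u_0,\ldots,u_s)\in\N^{s+1}$ satisfies $u_0<(K-1)\mu$ and $u_h<K$ for all $h\ge1$, then $\ve u$ is the only factorization of its value.
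\item Every factorization $\ve u$ of a Betti element of $T$ satisfies $u_0=0$ or $u_1\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $c_{s+1}=0$ and write $Kc_h=q_hn_0+c_{h+1}$. Then $0\le q_h\le K-1$. Define $\lambda_h=(K-1)\mu+q_h$ for $h<s$, and $\lambda_s=K\mu+q_s$. We have $Kn_h=n_{h+1}+\lambda_hn_0$ for $h<s$, and $Kn_s=\lambda_sn_0$. Let
$$\rho=\{(K\ve e_h,\ \ve e_{h+1}+\lambda_h\ve e_0)\mid 1\le h<s\}\cup\{(K\ve e_s,\ \lambda_s\ve e_0)\}.$$

Using these pairs for $h=1,\ldots,s$ in turn, we can transform any vector into a vector $\ve u$ with $u_h<K$ for all $h\ge1$. The value of $\ve u$ is congruent with $c(u_1+u_2K+\cdots+u_sK^{s-1})$ modulo $K^s$. Hence it determines $u_1,\ldots,u_s$, and then $u_0$. So $\rho$ is a presentation. Moreover, the $K^s$ sums $u_1n_1+\cdots+u_sn_s$ with $0\le u_h<K$ are the least elements of $T$ in the residue classes modulo $n_0$. This shows that $T$ is a numerical semigroup and gives its Frobenius number.

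Since $\mu\ge K$, we have $(K-1)\mu\le\lambda_h<\lambda_s$ for $h<s$. It follows that $\rho$ is separated. The remaining assertions are now given by Lemma \ref{Lemma sep} and the form of the sides of $\rho$.
\end{proof}

The following is a variant of the construction in \cite{ET}.

\begin{lemma}\label{Lemma Sidon}
For every $g\ge3$ there are $\nu_1,\ldots,\nu_{g-1}\in\{0,\ldots,6g-1\}$ such that the conditions $i\oplus j=k\oplus l$ and $\nu_i+\nu_j=\nu_k+\nu_l$ imply $\{i,j\}=\{k,l\}$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $g<p<2g$, and let $\nu_i$ be $4i$ plus the remainder of $i^2$ modulo $p$. Assume that the two conditions hold. If $i+j=k+l+g$, then $\nu_i+\nu_j-\nu_k-\nu_l\ge4g-2(p-1)>0$, a contradiction. The case $k+l=i+j+g$ is symmetric. Thus $i+j=k+l$, and so $i^2+j^2\equiv k^2+l^2\pmod p$. As $p$ is odd, $ij\equiv kl\pmod p$. The two pairs are then the roots of the same quadratic polynomial over $\Z/p\Z$, and they are equal because $p>g$.
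\end{proof}

\begin{theorem}\label{Th build}
Let $g\ge3$, $s$ and $H$ be positive integers with $H^s\ge18g$, and let $K>14H$ be a prime not dividing $g$. Let $f$ be an integer, divisible neither by $g$ nor by $K$, with
$$f\ge3s^2gK^{s+2}.$$
Then there are at least $2^{g-2}$ uniquely presented numerical semigroups with Frobenius number $f$, multiplicity $gK^s$ and embedding dimension $g+s$.
\end{theorem}

\begin{proof}
\emph{Choice of $T$.} Set $n_0=K^s$ and $M=K-1+7H$. Note that $H\ge2$, that $4H<M<3K/2$, and that $K$ does not divide $M$. Hence there is an integer $c$, not divisible by $K$, such that
$$f\equiv gMc\,(1+K+\cdots+K^{s-1})\pmod{n_0}.$$
Let $c_1,\ldots,c_s$ be as in Lemma \ref{Lemma base}, and set $C=c_1+\cdots+c_s$. Then $0<C<sn_0$ and $f\equiv gMC\pmod{n_0}$. Since $g$ is coprime with $n_0$ and does not divide $f$, there is $i_0\in\{1,\ldots,g-1\}$ with $f\equiv i_0n_0\pmod g$. Therefore
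$$Z=\frac{f-i_0n_0-gMC}{gn_0}$$
is an integer, and $Z>f/(gn_0)-1-Ms$. Define integers $\mu$, $w$ and $W$ by
\begin{equation}\label{eq div}
Z+1-4sH=Ms\mu+w,\qquad 0\le w<Ms,\qquad W=8sH+w.
\end{equation}
We have $Ms(\mu+1)>f/(gn_0)-2Ms$, whence $\mu+3>f/(gn_0Ms)>2sK$. So $\mu\ge sK$. On the other hand, $W<8sH+Ms<3sK$. Thus
\begin{equation}\label{eq W}
W\ge8sH,\qquad 2W+1<(K-1)\mu.
\end{equation}
Let $T=\langle n_0,\ldots,n_s\rangle$ be the semigroup of Lemma \ref{Lemma base} for these $K$, $s$, $\mu$ and $c$, and let $\varphi$ be its factorization map.

\smallskip
\emph{Choice of the new generators.} Let $\nu_1,\ldots,\nu_{g-1}$ be as in Lemma \ref{Lemma Sidon}. For each $i\in\{1,\ldots,g-1\}\setminus\{i_0\}$, choose $\varepsilon_i\in\{0,1\}$ arbitrarily. Since $3\nu_i+\varepsilon_i<18g\le H^s$, this integer has a vector of digits in base $H$,
$$\ve d_i=(d_{i1},\ldots,d_{is})\in\{0,\ldots,H-1\}^s.$$
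Set $\ve d_{i_0}=(2H,\ldots,2H)$. We claim that
\begin{equation}\label{eq sidon}
i\oplus j=k\oplus l\ \text{ and }\ \ve d_i+\ve d_j=\ve d_k+\ve d_l\quad\text{imply}\quad\{i,j\}=\{k,l\}.
\end{equation}
If both pairs contain $i_0$, this follows from the first condition. If only one of them does, the coordinates of one sum are at least $2H$ and those of the other are at most $2H-2$, which is impossible. If neither does, then $3(\nu_i+\nu_j-\nu_k-\nu_l)=\varepsilon_k+\varepsilon_l-\varepsilon_i-\varepsilon_j$. The right-hand side lies between $-2$ and $2$, so both sides vanish and Lemma \ref{Lemma Sidon} applies.

Now set $\ve v_0=\ve 0$ and, for $i\in\{1,\ldots,g-1\}$,
$$\ve v_i=(W-2|\ve d_i|,\ 5H+d_{i1},\ \ldots,\ 5H+d_{is}),\qquad x_i=g\,\varphi(\ve v_i)+in_0.$$
As $|\ve d_i|\le2sH$, we have $\ve v_i\in\N^{s+1}$. Also $x_i\equiv in_0\pmod g$ and $x_i>gn_0$.

\smallskip
\emph{The conditions of Theorem \ref{Th ext}.} For $i,j\in\{1,\ldots,g-1\}$, let $\kappa_{ij}\in\{0,1\}$ be given by $i+j=(i\oplus j)+\kappa_{ij}g$, and set
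$$\ve t_{ij}=\ve v_i+\ve v_j-\ve v_{i\oplus j}+\kappa_{ij}\ve e_0.$$
The coordinates of $\ve t_{ij}$ lie in the following intervals.
$$\begin{array}{c|c|c}
 & \text{coordinate } 0 & \text{coordinates } 1,\ldots,s\\ \hline
i\oplus j\ne0 & [\,W-8sH,\ W+4sH+1\,] & [\,3H,\ 9H\,]\\
i\oplus j=0 & [\,2W-8sH+1,\ 2W+1\,] & [\,10H,\ 14H\,]
\end{array}$$
By \eqref{eq W}, $\ve t_{ij}$ is a nonzero vector in $\N^{s+1}$. Its value is $\tau_{ij}$. So the extension $S$ of $T$ by $x_1,\ldots,x_{g-1}$ is defined.

Condition (a) is Lemma \ref{Lemma base}(a). Condition (b) follows from Lemma \ref{Lemma base}(b), by \eqref{eq W} and $14H<K$.

If $k\oplus l=0$, then $\ve t_{kl}$ has positive coordinate $0$, and its coordinate $1$ is at least $10H$. By Lemma \ref{Lemma base}(c), no factorization of a Betti element of $T$ is greater than or equal to $\ve t_{kl}$. This gives Condition (d).

For Condition (c), assume that $\tau_{ij}-\tau_{kl}\in T$ and $k\oplus l\in\{0,i\oplus j\}$. Since $\tau_{ij}$ has only one factorization, $\ve t_{kl}\le\ve t_{ij}$. The table excludes the case $k\oplus l=0\ne i\oplus j$. So $k\oplus l=i\oplus j$, and
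$$\ve t_{ij}-\ve t_{kl}=(\kappa_{ij}-\kappa_{kl}-2(y_1+\cdots+y_s),\ y_1,\ \ldots,\ y_s),$$
where $(y_1,\ldots,y_s)=\ve d_i+\ve d_j-\ve d_k-\ve d_l$. All these coordinates are nonnegative and $\kappa_{ij}-\kappa_{kl}\le1$. Hence $y_1=\cdots=y_s=0$, and \eqref{eq sidon} gives $\{i,j\}=\{k,l\}$.

By Theorem \ref{Th ext}, $S$ is uniquely presented and has embedding dimension $g+s$. Its multiplicity is $gn_0$.

\smallskip
\emph{The Frobenius number.} Since $n_h-2n_0\ge n_0$ for $h\ge1$, we have, for $i\ne i_0$,
$$x_{i_0}-x_i=g\sum_{h=1}^s(2H-d_{ih})(n_h-2n_0)+(i_0-i)n_0>0.$$
Moreover $n_1+\cdots+n_s=s\mu n_0+C$. So \eqref{eq frob}, Lemma \ref{Lemma base}(a) and \eqref{eq div} give
\begin{align*}
\Fr(S)&=g\,\Fr(T)+x_{i_0}\\
&=gM(s\mu n_0+C)+gn_0(W-4sH-1)+i_0n_0\\
&=gn_0Z+gMC+i_0n_0=f.
\end{align*}

\smallskip
\emph{The number of semigroups.} The parameters $T$, $W$ and $i_0$ do not depend on the $\varepsilon_i$. The semigroup $S$ determines $x_i$, which is its least element congruent with $in_0$ modulo $g$. By Lemma \ref{Lemma base}(b), $\ve v_i$ is the only factorization of its value. Thus $x_i$ determines $\ve d_i$, and hence $\varepsilon_i$. The $2^{g-2}$ choices therefore give different semigroups.
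\end{proof}

\section{The number of uniquely presented numerical semigroups}\label{Sect count}

We now apply the above results, first with $s$ large and then with $s=1$. After that we turn to fixed embedding dimension.

\subsection{Fixed Frobenius number}

\begin{theorem}\label{Th count}
For every sufficiently large integer $f$,
$$\sqrt f\, e^{-3\sqrt{\log f}}\ \le\ \log U(f)\ \le\ 2\sqrt{f+1}\,\log(2f+1).$$
The largest embedding dimension of a uniquely presented numerical semigroup with Frobenius number $f$ lies between $\sqrt f\, e^{-3\sqrt{\log f}}$ and $2\sqrt{f+1}$.
\end{theorem}

\begin{proof}
The upper bounds are Corollary \ref{Cor upper} and Theorem \ref{Th upper}. For the lower bounds, set
$$L=\sqrt{\log f},\qquad s=\lfloor L\rfloor,\qquad H=\lfloor e^{L/2-9/4}\rfloor.$$
The integer $f$ has $O(L^2)$ prime divisors. So, by the prime number theorem, if $f$ is large there are primes $K$ and $g$ not dividing $f$ with
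$$14H<K\le28H,\qquad H^s/36<g\le H^s/18.$$
For large $f$ we also have $g>K$. Since $\log28<3.34$,
\begin{align*}
3s^2gK^{s+2}&\le s^2\,28^{s+2}H^{2s+2}\\
&\le28^2L^2\,e^{3.34L+(L/2-9/4)(2L+2)}\le28^2L^2e^{-0.16L}f,
\end{align*}
which is less than $f$ when $f$ is large. Theorem \ref{Th build} then gives at least $2^{g-2}$ uniquely presented numerical semigroups with Frobenius number $f$ and embedding dimension $g+s$.

Finally, $(1-e^{9/4-L/2})^s$ tends to $1$, and so
$$36g>H^s\ge(1-o(1))\,e^{(L/2-9/4)(L-1)}\ge\sqrt f\,e^{-11L/4}$$
for large $f$. Hence $(g-2)\log2\ge\sqrt f\,e^{-3L}$ for large $f$, and both lower bounds follow.
\end{proof}

The number of gaps of a numerical semigroup with Frobenius number $f$ lies between $(f+1)/2$ and $f$. Consequently, the number of uniquely presented numerical semigroups with at most $n$ gaps is also $\exp(n^{1/2+o(1)})$.

\begin{remark}\label{Rem glue}
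Let $S=aS_1+bS_2$ be a gluing of numerical semigroups with multiplicities $m_1$ and $m_2$. Here $a$ and $b$ are nonzero elements of $S_2$ and $S_1$, respectively, that are not minimal generators. So $a\ge2m_2$ and $b\ge2m_1$, and the multiplicity of $S$ is at least $2m_1m_2$. By induction, a semigroup glued from $k$ pieces has multiplicity at least $2^{k-1}$. If the pieces have bounded embedding dimension, it has $O(\log f)$ generators, and there are at most $\exp(O(\log^2f))$ such semigroups with Frobenius number $f$. This applies to complete intersections, and to all iterated gluings of the uniquely presented semigroups in \cite[Section 5]{GO}. By Theorem \ref{Th count}, they form a vanishing proportion of the uniquely presented semigroups.
\end{remark}

\subsection{The least multiplicity}

\begin{theorem}\label{Th mult}
For every $r\ge2$, the least multiplicity of a uniquely presented numerical semigroup of embedding dimension $r$ lies between $r(r+1)/4$ and $504\,r^2$.
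\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{Th upper}. For $r=2$ and $r=3$, the upper bound is shown by $\langle2,3\rangle$ and $\langle3,4,5\rangle$. For $r\ge4$, take $g=r-1$, $s=1$, $H=18g$, and a prime $K$ with $252g<K<504g$. Theorem \ref{Th build}, applied to any large $f\equiv1\pmod{gK}$, gives a uniquely presented semigroup with embedding dimension $r$ and multiplicity $gK<504r^2$.
\end{proof}

\subsection{Fixed embedding dimension}

Call a vector in $\Z^r$ \emph{primitive} if its coordinates have greatest common divisor one. Marklof proves in \cite{Marklof} that, for $r\ge3$, the quotient
$$\Fr(\langle a_1,\ldots,a_r\rangle)/(a_1\cdots a_r)^{1/(r-1)}$$
has a limiting probability distribution as $(a_1,\ldots,a_r)$ ranges over the primitive vectors in $\{1,\ldots,N\}^r$ and $N$ tends to infinity. We only need the following consequence. For every $\varepsilon>0$ there is $R>0$ such that, for all large $N$, at most $\varepsilon N^r$ of these vectors generate a semigroup with Frobenius number greater than $RN^{r/(r-1)}$.

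\begin{theorem}\label{Th fixed}
Let $r\ge3$. Among the primitive vectors in $\{1,\ldots,N\}^r$, the proportion of those whose coordinates are the minimal generators of a uniquely presented numerical semigroup of embedding dimension $r$ tends to $1$ as $N$ tends to infinity.
\end{theorem}

\begin{proof}
Primitive vectors have positive density, so it suffices to show that the number of exceptions is $o(N^r)$. Fix $\varepsilon>0$ and take $R$ as above. After discarding at most $(r+1)\varepsilon N^r$ vectors $\ve a=(a_1,\ldots,a_r)$, we may assume that $a_i\ge\varepsilon N$ for all $i$, and that $S=\langle a_1,\ldots,a_r\rangle$ satisfies $\Fr(S)\le RN^{r/(r-1)}$. The implied constants below depend only on $r$ and $\varepsilon$.

If the list $\ve a$ is not minimal, then one coordinate is a combination of the others with coefficients in $\N$ not exceeding $1/\varepsilon$. This happens for $O(N^{r-1})$ vectors.

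Suppose that the list is minimal and that $S$ is not uniquely presented. Then some Betti element $b$ has at least three factorizations. We can choose three different ones, $\ve u$, $\ve u'$ and $\ve u''$, so that neither $\ve u'$ nor $\ve u''$ is in the $\mathcal R$-class of $\ve u$. The nonzero vector $\ve u'-\ve u''$ vanishes on the support of $\ve u$.

We have $b\le\Fr(S)+2N$. Indeed, otherwise $b-a_i-a_j\in S$ for all $i$ and $j$, and $b$ would have only one $\mathcal R$-class. So the coordinates of $\ve u'$ and $\ve u''$ are at most
$$Y=(R+2)N^{1/(r-1)}/\varepsilon.$$
It follows that $\ve a\cdot\ve v=0$ for some primitive vector $\ve v$ with a zero coordinate and with $h=\max_i|v_i|\le Y$. Note that $Y\le N$ for large $N$.

For each $h$ there are $O(h^{r-2})$ such vectors $\ve v$. Fix one of them, say with $|v_r|=h$. Then $a_r$ is determined by $a_1,\ldots,a_{r-1}$, and these satisfy $v_1a_1+\cdots+v_{r-1}a_{r-1}\equiv0\pmod h$. As $\ve v$ is primitive, this congruence has $h^{r-2}$ solutions modulo $h$. So there are at most $\lceil N/h\rceil^{r-1}h^{r-2}\le(2N)^{r-1}/h$ possibilities for $\ve a$. Summing over $\ve v$, we obtain
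$$O\Big(N^{r-1}\sum_{h\le Y}h^{r-3}\Big)=O\big(N^{r-1/(r-1)}\big)$$
further exceptions. Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\end{document}
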